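# Two greedy sweeps suffice: a short proof of EF1 interval scheduling for two agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equbal, Gurjar, Kumar, Nath, Saxena and Vaish proved that, for two agents with monotone valuations, a maximal EF1 schedule of interval chores can be found in polynomial time. We give a one-page proof. Schedule the chores greedily from the left, schedule them greedily from the right, and splice the two schedules at a moving point in time. For $m$ chores, the resulting algorithm takes $O(m\log m)$ time and makes $O(\log m)$ value queries, which is the optimal order for deterministic algorithms. The method also extends to chordal conflict graphs.

## 1. The theorem and its known proofs

Let $M$ be a set of $m\ge1$ chores. Chore $x$ occupies a time interval $[s_x,f_x)$ with $s_x<f_x$. Distinct chores $x,y$ *conflict* if $s_x<f_y$ and $s_y<f_x$. A *bundle* is a set of chores with no conflicts. A *clique* is a set of pairwise conflicting chores.

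A *schedule* is a pair $(A,B)$ of disjoint bundles, one for each agent. A chore is *blocked* if it conflicts with a chore of $A$ and with a chore of $B$. The schedule is *maximal* if every unassigned chore is blocked.

Agent $i\in\{1,2\}$ has a valuation $v_i$ on bundles, given by a value oracle. We work with the costs $c_i=-v_i$ and assume only that they are *monotone*: $c_i(S)\le c_i(T)$ whenever $S\subseteq T$. A schedule is *envy-free up to one chore* (EF1) if each agent can delete at most one chore from her bundle so that the rest costs her no more than the other bundle. By monotonicity, this is equivalent to the definition in [1], which deletes exactly one chore from a nonempty bundle.

**Theorem 1** ([1, Theorem 3]). *For two agents with monotone valuations and any set of interval chores, a maximal EF1 schedule exists and can be computed in polynomial time using value queries.*

### Previous proofs

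The original proof [1] moves through maximal schedules, in small steps, from a schedule $(A,B)$ to $(B,A)$. It finds an EF1 schedule where the envy changes sign. Keeping the schedules maximal takes a three-phase recolouring procedure, five local repair rules and a long case analysis.

The simplest proof I know of is due to Igarashi, Manurangsi and Yoneda [2], and the authors of [1] recommend it over their own. The two papers have since been combined in [3].

The construction in [2, Section 3] works in any conflict graph. It orders a maximal independent set $S$ and records the first and last neighbour in $S$ of every other item. From these indices it builds two greedy independent sets $X_1,X_2$. It then passes $S$ from one agent to the other, item by item, moving from $(S,X_2)$ to $(X_1,S)$.

The difficulty lies at the two ends. The required sign change is guaranteed when $S$ costs at least as much as both $X_1$ and $X_2$. Choosing $S$ of maximum cost proves existence for all graphs, and local search gives a pseudopolynomial algorithm. The polynomial bound of Theorem 1 needs a further argument specific to interval graphs. (As I recall it, that argument starts from a maximum-cardinality schedule and joins several sequences using an exchange property of optimal interval schedules. I have not rechecked this step in [2] or [3], and nothing below depends on it.) Polynomial time is also known for bipartite graphs, and for additive valuations on arbitrary graphs [2, 3].

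### What is new

We connect two schedules that are computed **independently of each other**, and the connection works however their bundles are labelled. The sign change can therefore be arranged simply by naming the bundles. There is no distinguished independent set, no optimization, no exchange argument and no repair step. Nor do we need to analyse individual moves: consecutive schedules differ only inside a clique, and a bundle contains at most one chore of a clique.

Three ingredients are borrowed:

- The sign-change argument comes from [1]. We use it with cut-and-choose, as in [2], and prove it in full.
- Forward and backward greedy passes appear in [2], where each pass builds one bundle relative to $S$. Here each pass builds a whole schedule.
- The query bounds in Section 3 adapt arguments of Oh, Procaccia and Suksompong [4] for goods without conflicts.

Section 2 is the entire proof of Theorem 1, and it uses no outside result. Sections 3 and 4 give two additions that, to my knowledge, are new: a tight logarithmic query bound, and polynomial time for chordal graphs. We do not reprove the existence theorem of [2] for arbitrary graphs.

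## 2. The proof

Write $c=c_1$. Two schedules *agree* on a chore if both put it in the first bundle, both put it in the second, or both leave it unassigned. A *chain* is a sequence of maximal schedules in which every two consecutive schedules agree outside some clique.

**Lemma 2.** *Let $(A_0,B_0),\dots,(A_k,B_k)$ be a chain with $k\ge1$, $c(A_0)\le c(B_0)$ and $c(A_k)\ge c(B_k)$. Then one of its schedules is EF1, possibly after exchanging the two bundles.*

*Proof.* Take the least $t\ge1$ with $c(A_t)\ge c(B_t)$. Then

$$c(A_{t-1})\le c(B_{t-1})\qquad\text{and}\qquad c(B_t)\le c(A_t).\tag{1}$$

Put $A=A_{t-1}\cap A_t$ and $B=B_{t-1}\cap B_t$. A bundle contains at most one chore of a clique, so $|A_t\setminus A|\le1$ and $|B_{t-1}\setminus B|\le1$. By monotonicity and (1):

- if $c(A)\le c(B)$, then $c(A)\le c(B_t)\le c(A_t)$;
- otherwise, $c(B)\le c(A_{t-1})\le c(B_{t-1})$.

Take schedule $t$ in the first case and schedule $t-1$ in the second. The inequalities show that agent 1's EF1 condition holds whichever of its two bundles she receives. Let agent 2 take the bundle she finds cheaper. ∎

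*Proof of Theorem 1.* Sort the $2m$ endpoints, placing finishes before starts at equal times, and replace each endpoint by its rank. This preserves the conflicts, and the endpoints are now the distinct numbers $1,\dots,2m$.

To *insert* a chore into a schedule means to leave it unassigned if it is blocked, and otherwise to add it to a bundle in which it has no conflict.

**Two sweeps.** Starting from the empty schedule, build $L=(L_1,L_2)$ by inserting all chores in order of increasing finish time. Starting afresh, build $R=(R_1,R_2)$ by inserting all chores in order of decreasing start time. Then name the bundles of each schedule so that

$$c(R_1)\le c(R_2)\qquad\text{and}\qquad c(L_1)\ge c(L_2).\tag{2}$$

**The splice.** For $t=0,\dots,2m$, call a chore $x$ *past* if $f_x\le t$, *future* if $s_x>t$, and *present* otherwise. Define $X_t=(A_t,B_t)$ as follows:

> Copy $L$ on the past chores, copy $R$ on the future chores, and then insert the present chores in any order.

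No past chore conflicts with a future chore, so $X_t$ is a schedule.

**Each $X_t$ is maximal.** An unassigned past chore was blocked in $L$ by chores that finish earlier. Those chores are also past, so they block it in $X_t$. Likewise, an unassigned future chore was blocked in $R$ by chores that start later, and those are also future. An unassigned present chore was blocked when it was inserted.

**The $X_t$ form a chain.** For $1\le t\le 2m$, let $K=\{x: s_x\le t\le f_x\}$. This is a clique: for $x,y\in K$ we have $s_x\le t\le f_y$, and hence $s_x<f_y$ because the endpoints are distinct. A chore outside $K$ is either past at both times $t-1$ and $t$, or future at both. So $X_{t-1}$ and $X_t$ agree outside $K$.

Finally, $X_0=R$ and $X_{2m}=L$. By (2), Lemma 2 applies and yields a maximal EF1 schedule. Building the $2m+1$ schedules and making the comparisons takes polynomial time and $O(m)$ value queries, all on bundles. ∎

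**Example.** Take the intervals $w=[1,3)$, $x=[2,5)$, $y=[4,7)$, $z=[6,8)$, with identical additive costs $1,3,1,3$. No schedule that assigns all four chores is EF1 [1, Example 3]. Insert present chores from left to right, preferring the first bundle. The chain is:

| $t$ | $A_t$ | $B_t$ | costs |
|---|---|---|---|
| $0,1,2$ | $\{w,y\}$ | $\{x,z\}$ | $2,\ 6$ |
| $3$ | $\{y\}$ | $\{w,z\}$ | $1,\ 4$ |
| $4,5$ | $\{x\}$ | $\{w,z\}$ | $3,\ 4$ |
| $6,7,8$ | $\{x,z\}$ | $\{w,y\}$ | $6,\ 2$ |

The sign changes at $t=6$, where $A=\{x\}$ costs more than $B=\{w\}$. Lemma 2 therefore selects $X_5$, which is maximal and EF1.

**Remark (goods).** The same proof works for monotone nondecreasing valuations, where EF1 deletes an item from the other agent's bundle. Take $c=v_1$ and let agent 2 choose the bundle she values more.

## 3. Running time and queries

**Proposition 3.** *The schedule in Theorem 1 can be found with at most $2\lceil\log_2m\rceil+10$ value queries and $O(m\log m)$ further operations. Every deterministic algorithm needs at least $\log_2m-1$ queries in the worst case.*

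*Proof.* The proof of Lemma 2 works for any $t$ satisfying (1), and we can find one by bisection. Maintain $p<q$ with $c(A_p)\le c(B_p)$ and $c(A_q)\ge c(B_q)$, starting from $p=0$ and $q=2m$. Two queries at the midpoint allow it to replace $p$ or $q$. After at most $\lceil\log_2 m\rceil+1$ rounds we have $q=p+1$. In addition, we use four queries for (2), two to compare $A$ with $B$, and two for agent 2.

After sorting, each insertion takes constant time:

- In the left sweep, keep the latest finish time in each bundle. In the right sweep, keep the earliest start time.
- In a splice, a present chore fits in a bundle exactly when the bundle has no present chore yet and the chore lies between the bundle's last past chore and its first future chore. A missing past or future chore imposes no restriction.

Each schedule we examine is thus built in $O(m)$ time, for a total of $O(m\log m)$.

For the lower bound (compare [4, Proposition 3.2]), take $m\ge2$ disjoint intervals and identical additive costs. Two hidden chores cost $1$ and the others cost $0$. A maximal EF1 schedule must assign every chore and separate the hidden pair.

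An adversary keeps a set $T$, initially $M$, such that every pair in $T$ is consistent with its answers. On a query $Q$, it replaces $T$ by the larger of $T\cap Q$ and $T\setminus Q$, and answers with cost $2$ or $0$ respectively. After fewer than $\log_2m-1$ queries we have $|T|\ge3$. Any assignment of all the chores then puts two members of $T$ in the same bundle, and these may be the hidden pair. ∎

## 4. Extension to chordal graphs

Now let the conflicts be the edges of a graph $G$ on $M$. Lemma 2 and the insertion rule make no use of intervals, so they still apply. The graph is *chordal* if it has no induced cycle of length at least four. Every interval graph is chordal.

**Theorem 4.** *For two agents with monotone valuations and a chordal conflict graph, a maximal EF1 schedule can be found in polynomial time with $O(\log m)$ value queries.*

For $U\subseteq M$, a *$U$-schedule* is a maximal schedule of the induced graph $G[U]$. A *completion* of it is a maximal schedule of $G$ that agrees with it on $U$. We use the same two operations as in Section 2:

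- Inserting the chores of $W\setminus U$ turns a $U$-schedule into a $W$-schedule, for any $W\supseteq U$. Taking $W=M$ gives a completion.
- If $U$ and $W$ are disjoint and no edge joins them, the bundlewise union $X+Y$ of a $U$-schedule $X$ and a $W$-schedule $Y$ is a $(U\cup W)$-schedule.

Write $\overline X$ for $X$ with its bundles exchanged. Let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$. Call a nonempty connected set $C$ a *branch* if $N(C)$ is a clique, possibly empty. We need the following standard property of chordal graphs.

**Fact.** *Every branch $C$ contains a vertex adjacent to all of $N(C)$.*

*Proof.* Choose $x\in C$ with the most neighbours in $N(C)$, and suppose that $x$ is not adjacent to some $u\in N(C)$. Let $x=p_0,\dots,p_\ell$ be a shortest path in $C$ from $x$ to a neighbour of $u$.

Let $z\in N(C)$ be a neighbour of $x$, and let $p_i$ be the last neighbour of $z$ on the path. If $i<\ell$, then $z,p_i,\dots,p_\ell,u$ is an induced cycle of length at least four. So $p_\ell$ is adjacent to every such $z$, and also to $u$. This contradicts the choice of $x$. ∎

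**Lemma 5.** *Every branch $C$ has a $C$-schedule $L_C$ with the following property. For every $\bigl(M\setminus(C\cup N(C))\bigr)$-schedule $Y$, there is a chain of $2|C|$ schedules from a completion of $Y+L_C$ to a completion of $Y+\overline{L_C}$.*

*Proof.* We use induction on $|C|$. Take $x\in C$ as in the Fact, so that $K=N(C)\cup\{x\}$ is a clique. Let $C_1,\dots,C_r$ be the components of $G[C\setminus\{x\}]$, where $r=0$ if $|C|=1$. Each $C_j$ is a branch, because $N(C_j)\subseteq K$. Obtain $L_C$ by inserting $x$ into $L_{C_1}+\dots+L_{C_r}$.

Given $Y$, define the $(M\setminus K)$-schedules

$$Z_j=Y+\overline{L_{C_1}}+\dots+\overline{L_{C_j}}+L_{C_{j+1}}+\dots+L_{C_r}\qquad(0\le j\le r).$$

For $1\le j\le r$, drop the summand on $C_j$ from $Z_j$ and insert the chores of $K\setminus N(C_j)$. The result is an $\bigl(M\setminus(C_j\cup N(C_j))\bigr)$-schedule $Y_j$. Outside $K$, the schedule $Y_j+L_{C_j}$ agrees with $Z_{j-1}$, and $Y_j+\overline{L_{C_j}}$ agrees with $Z_j$. Induction applied to $C_j$ and $Y_j$ therefore gives a chain from a completion of $Z_{j-1}$ to a completion of $Z_j$.

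Concatenate these $r$ chains. Put a completion of $Y+L_C$ at the front and a completion of $Y+\overline{L_C}$ at the end. These two schedules are also completions of $Z_0$ and $Z_r$, respectively. At every junction, the two schedules complete the same $Z_j$, so they agree outside the clique $K$. The result is a chain of $2+2\sum_j|C_j|=2|C|$ schedules. ∎

*Proof of Theorem 4.* The components $C_1,\dots,C_r$ of $G$ are branches. Define the $Z_j$ and concatenate the $r$ chains as above, with $K$ and $Y$ empty. This gives a chain of $2m$ schedules from $Z_0$ to $Z_r=\overline{Z_0}$. Its two ends have exchanged bundles, so either the chain or its reverse satisfies the hypotheses of Lemma 2.

The recursion has one branch for each chosen vertex $x$, and hence $m$ branches in all. First compute the schedules $L_C$ from the bottom up, and then build the chain with one call per branch. This takes polynomial time and makes no queries. Bisection, as in Proposition 3, then finds an EF1 schedule with $O(\log m)$ queries. ∎
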